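\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\mathrm H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\card}[1]{\lvert #1\rvert}

\title[The Optimal Constant Relating Sumsets and Difference Sets]
{The Optimal Constant\\Relating Sumsets and Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\sigma(A)=\card{A+A}/\card A$ and $\delta(A)=\card{A-A}/\card A$, where
$A$ is a finite nonempty set in an abelian group. Lin and Li recently showed
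that the exponent in the classical bound $\sigma(A)\le\delta(A)^2$ cannot be
lowered. We show that the bound is nevertheless too large by a factor of two:
\[
 \sigma(A)\le\tfrac12\delta(A)^2+\tfrac12\delta(A)+\tfrac18,
\]
and the leading constant $1/2$ is optimal, already in cyclic groups. More
generally, for each fixed $h\ge2$, the hypothesis $\card{A+B}\le K\card A$
implies $\card{hB}\le(1+o(1))K^h\card A/h!$ as $K\to\infty$. This improves
Pl\"unnecke's inequality by the factor $h!$, which is best possible even for
$B=-A$. For sets of integers, we show that the optimal constant in the
sum--difference inequality lies between $1/4$ and $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

All sets in this paper are finite nonempty subsets of abelian groups, and $hA$
denotes the $h$-fold sumset of $A$. The ratios
\[
 \sigma(A)=\frac{\card{A+A}}{\card A},
 \qquad
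 \delta(A)=\frac{\card{A-A}}{\card A}
\]
satisfy the classical inequality
\begin{equation}\label{eq:classical}
 \sigma(A)\le\delta(A)^2.
\end{equation}
It is the case $h=2$, $B=-A$ of Pl\"unnecke's inequality
\cite{Plunnecke,Petridis},
\begin{equation}\label{eq:plunnecke}
 \card{A+B}\le K\card A\quad\Longrightarrow\quad\card{hB}\le K^h\card A.
\end{equation}

We ask for the true size of the right side of \eqref{eq:classical}, constant
included. Put
\[
 \kappa=\limsup_{\delta(A)\to\infty}\frac{\sigma(A)}{\delta(A)^2},
\]
where $A$ ranges over subsets of all abelian groups, and define $\kappa_\Z$ in
the same way for $A\subset\Z$. Thus $\kappa_\Z\le\kappa\le1$.

Staps~\cite{Staps} proved that \eqref{eq:classical} is strict unless $A$ is a
coset. Lin and Li~\cite{LinLi} proved that its exponent is optimal. For a
parameter $s\to\infty$, the estimates in their paper give sets of integers with
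$\sigma(A)\ge(3/2-o(1))s^2$ and $\delta(A)\le(4+o(1))s$, so that
$\kappa_\Z\ge3/32$. We know of no earlier proof that $\kappa<1$. Eliahou and
Mazumdar~\cite{EM} used Macaulay's theorem to sharpen a different inequality of
Pl\"unnecke, $\card{iB}\ge\card{hB}^{i/h}$ for $i\le h$, in which no second set
$A$ appears.

Our main result determines $\kappa$.

\begin{theorem}\label{thm:main}
Every finite nonempty subset $A$ of an abelian group satisfies
\begin{equation}\label{eq:main}
 \sigma(A)\le\frac{\delta(A)\bigl(\delta(A)+1\bigr)}2+\frac18.
\end{equation}
Conversely, for every odd $K\ge3$ and every $\varepsilon>0$, there are an
explicit subset $R$ of a finite cyclic group and an explicit set $A\subset\Z$
with
\[
 \delta(R)\le K+\varepsilon,\quad \sigma(R)\ge\frac{K^2+1}2-\varepsilon,
 \qquad
 \delta(A)\le 2K+\varepsilon,\quad \sigma(A)\ge K^2+1-\varepsilon.
\]
In particular, $\kappa=1/2$ and $1/4\le\kappa_\Z\le1/2$.
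\end{theorem}

The upper bound comes from a sharp form of \eqref{eq:plunnecke} for $h=2$.

\begin{theorem}\label{thm:two}
If $\card{A+B}\le K\card A$, then
\[
 \card{B+B}\le\card A\sum_{i=0}^{\lfloor K\rfloor}(K-i)
 =\frac{K(K+1)+\{K\}(1-\{K\})}2\,\card A,
\]
where $\{K\}$ is the fractional part of $K$. Equality can occur for every
positive integer $K$.
\end{theorem}

For more summands we obtain the optimal leading term.

\begin{theorem}\label{thm:higher}
Fix $h\ge2$. If $\card{A+B}\le K\card A$, then
\begin{equation}\label{eq:higher}
 \card{hB}\le\Bigl(1+O_h\bigl(K^{-1/2^{h+1}}\bigr)\Bigr)\frac{K^h}{h!}\,\card A.
\end{equation}
Moreover,
\[
 \limsup_{\delta(A)\to\infty}\frac{\card{hA}}{\delta(A)^h\card A}=\frac1{h!}.
\]
If $A$ is restricted to subsets of $\Z$, this upper limit is at least
$(1-1/h)^{h-1}/h!>1/(e\,h!)$.
\end{theorem}

Theorem~\ref{thm:two} is proved by linear algebra in a field extension. The
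passage between groups and fields goes back to Hou, Leung and Xiang~\cite{HLX},
and Lecouvey~\cite{Lecouvey} proved a linear analogue of \eqref{eq:plunnecke}.
We also use a classical perturbation argument for matrices of maximal rank, as
in Flanders~\cite{Flanders}. The proof of \eqref{eq:higher} is independent of
this. It starts from Petridis's minimizing subset~\cite{Petridis}, uses a
variant of Sinkhorn's matrix scaling~\cite{Sinkhorn}, and ends with an entropy
estimate. That estimate is close to the proof of \eqref{eq:plunnecke} by Nair,
Namayandeh and Zhu~\cite{NNZ}; the new point is a saving of $\log k$ at the
$k$th summand. The examples are those of Lin and Li, with a different outer set
and a different lift to $\Z$.

\section{Proof}\label{sec:proof}

\subsection{Two summands}

Let $F\subset L$ be fields. For $F$-subspaces $U,V$ of $L$, let $UV$ be the span
of the products $uv$. All dimensions are over $F$.

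\begin{lemma}\label{lem:linear}
Suppose that $F$ is infinite and that $U,V\subset L$ are nonzero
finite-dimensional subspaces. Put $n=\dim U$ and $N=\dim UV$. Then
\[
 \dim VV\le\sum_{i=0}^{\lfloor N/n\rfloor}(N-in).
\]
\end{lemma}

\begin{proof}
Let $j$ be the least positive integer such that
$\dim(l_1U+\dots+l_jU)<jn$ for all $l_1,\dots,l_j\in V$. Then $j\ge2$ and
$(j-1)n\le N$. Write $E_i=l_1U+\dots+l_iU$ and $E_0=0$. The conditions
``$\dim E_j$ is as large as possible'' and ``$\dim E_{j-1}=(j-1)n$'' define
nonempty Zariski-open subsets of $V^{\oplus j}$. Since $F$ is infinite, we may
fix $l_1,\dots,l_j$ satisfying both. Then $\dim E_i=in$ for all $i<j$, and there
is a relation
\[
 l_1u_1+\dots+l_ju_j=0,\qquad u_i\in U,\quad u_j\ne0.
\]

We claim that
\begin{equation}\label{eq:cover}
 u_jV\subseteq E_j.
\end{equation}
Suppose that $u_jv\notin E_j$ for some $v\in V$. For $\tau\in F$, define
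$M_\tau\colon U^{\oplus j}\to UV$ by
\[
 M_\tau(z_1,\dots,z_j)=l_1z_1+\dots+l_{j-1}z_{j-1}+(l_j+\tau v)z_j.
\]
Choose $z^1,\dots,z^\rho\in U^{\oplus j}$ whose images under $M_0$ form a basis
of $E_j$. The vectors $M_\tau z^1,\dots,M_\tau z^\rho,u_jv$ are independent when
$\tau=0$, hence for all but finitely many $\tau$. For $\tau\ne0$ they all lie in
the image of $M_\tau$, because $M_\tau(u_1,\dots,u_j)=\tau u_jv$. This
contradicts the maximality of $\dim E_j$ and proves \eqref{eq:cover}.

Put $G_i=l_1UV+\dots+l_iUV$ and $G_0=0$. Multiplying \eqref{eq:cover} by $V$
gives $u_jVV\subseteq G_j$, so $\dim VV\le\dim G_j$. By commutativity,
\[
 l_iE_{i-1}=\sum_{k<i}l_k(l_iU)\subseteq G_{i-1}\cap l_iUV.
\]
Therefore $\dim G_i-\dim G_{i-1}\le N-(i-1)n$ for $1\le i\le j$. Summing over
$i$ and using $j-1\le N/n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that the ambient group is finitely generated, say
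$G=\Z^d/\Lambda$. Let $L$ be the fraction field of the Laurent polynomial ring
$\mathbb Q[\Z^d]$, and let $F$ be the fraction field of its subring
$\mathbb Q[\Lambda]$. For $g\in G$, let $e_g\in L$ be the monomial of a chosen
lift of $g$ to $\Z^d$. Distinct cosets of $\Lambda$ are disjoint, so the $e_g$
are linearly independent over $\mathbb Q[\Lambda]$, and hence over $F$. Also
$e_ge_{g'}\in F^\times e_{g+g'}$. If $U$ is spanned by $(e_a)_{a\in A}$ and $V$
by $(e_b)_{b\in B}$, then
\[
 \dim U=\card A,\qquad\dim UV=\card{A+B},\qquad\dim VV=\card{B+B}.
\]
The inequality now follows from Lemma~\ref{lem:linear}, since
$\sum_{i\ge0}\max(K-i,0)$ increases with $K$. For equality, take $A=\{0\}$ and
let $B$ be a Sidon set with $K$ elements.
\end{proof}

\subsection{A spread measure and balanced weights}\label{sub:setup}

We turn to \eqref{eq:higher}. Implied constants depend only on $h$, and
logarithms are natural. We use the following theorem of Petridis
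\cite[Theorem~3.1 and its proof]{Petridis}: if $\card{X+B}=K\card X$ and
\begin{equation}\label{eq:minimal}
 \card{X'+B}\ge K\card{X'}\qquad\text{for all }X'\subseteq X,
\end{equation}
then $\card{X+kB}\le K^k\card X$ for all $k\ge1$.

Choose a nonempty $X\subseteq A$ minimizing $\card{X+B}/\card X$. The bound in
\eqref{eq:higher} increases with $K$ and with $\card A$. We may therefore
replace $A$ by $X$ and $K$ by $\card{X+B}/\card X$, so that \eqref{eq:minimal}
holds. Set
\[
 n=\card X,\qquad T=X+B,\qquad S=hB,\qquad
 \varepsilon=K^{-1/2^{h+1}},\qquad\eta=\frac{h!}K.
\]
Then $\card T=Kn$ and $\card S\le K^hn$, which settles the case of bounded $K$.
So we may assume that $K$ is large in terms of $h$, and also that
\begin{equation}\label{eq:S-large}
 \card S\ge K^hn/h!.
\end{equation}

Let $s$ be uniformly distributed on $S$. Given $s$, choose $(b_1,\dots,b_h)$
uniformly among the tuples in $B^h$ with sum $s$. The $b_i$ have a common law
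$\nu$, which is positive on $B$ and zero elsewhere. If $b_1\in X+z$, then
$s\in X+(h-1)B+z$. Hence
\begin{equation}\label{eq:spread}
 \nu(X+z)\le\frac{K^{h-1}n}{\card S}\le\eta
 \qquad\text{for every group element }z.
\end{equation}

Given positive weights $w$ on $X$ and a point $c\in T$, define a probability
distribution on $X$ by
\[
 \pi(x\mid c)=\frac{w(x)\nu(c-x)}{\sum_{x'\in X}w(x')\nu(c-x')}.
\]

\begin{lemma}\label{lem:weights}
There is a function $w\colon X\to(0,1]$ such that
\[
 \sum_{c\in T}\pi(x\mid c)\le(1+\varepsilon)K\qquad(x\in X)
\]
and such that $Z=\{x\in X:w(x)=1\}$ has at least $\varepsilon n/2$ elements.
\end{lemma}

\begin{proof}
For $a\in(-\infty,0]^X$, put
\[
 \Phi(a)=(1+\varepsilon)K\sum_{x\in X}a_x
 -\sum_{c\in T}\log\sum_{x\in X}e^{a_x}\nu(c-x).
\]
Let $m(c)=\max\{a_x:x\in X,\ c-x\in B\}$. For $\tau\ge0$, apply
\eqref{eq:minimal} to $\{x:a_x\ge-\tau\}$ and take complements in $T$. This
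gives
\[
 \card{\{c:m(c)<-\tau\}}\le K\card{\{x:a_x<-\tau\}}.
\]
Integration over $\tau$ yields $\sum_cm(c)\ge K\sum_xa_x$. Consequently
\[
 \Phi(a)\le\varepsilon K\sum_xa_x-\card T\log\min_{b\in B}\nu(b),
\]
so $\Phi$ attains its maximum. At a maximizer, put $w(x)=e^{a_x}$. Then
\[
 \frac{\partial\Phi}{\partial a_x}=(1+\varepsilon)K-\sum_c\pi(x\mid c)
\]
is nonnegative for all $x$, and it vanishes for $x\notin Z$. Since
$\sum_{x,c}\pi(x\mid c)=Kn$, we obtain $(1+\varepsilon)(n-\card Z)\le n$. Thus
$\card Z\ge\varepsilon n/(1+\varepsilon)\ge\varepsilon n/2$.
\end{proof}

Fix $w$, $\pi$ and $Z$ as in the lemma.

\subsection{Sums with many representations}

The summands $b_1,\dots,b_h$ may be highly dependent. The next lemma lets us
pass to independent summands. Put
\[
 \theta=\eta^h\varepsilon^{2^{h+1}-2},\qquad
 \Omega=\{y:(\one_Z*\nu^{*h})(y)\ge\theta/2\}.
\]

\begin{lemma}\label{lem:popular}
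We have $\card\Omega\ge(1-O(\varepsilon))\card S$.
\end{lemma}

\begin{proof}
Let $f=\one_Z*\nu$ and $\tau_k=\eta\varepsilon^{2^k}$, so that
$\tau_1\cdots\tau_h=\theta$. Choose $x_0$ uniformly from $Z$, independently of
$(b_1,\dots,b_h)$, and perform the following step for $k=1,\dots,h$. If
$f(x_{k-1}+b_k)<\tau_k$, stop and declare failure. Otherwise choose
$x_k\in Z$ with probability
\[
 \frac{\nu(x_{k-1}+b_k-x_k)}{f(x_{k-1}+b_k)}.
\]

Condition on $(b_1,\dots,b_h)$. For every $u\in Z$, the probability of
completing step $k$ with $x_k=u$ is at most
\[
 p_k:=\frac1{\card Z}\prod_{i=1}^k\frac\eta{\tau_i}
 =\frac{\varepsilon^{2-2^{k+1}}}{\card Z}.
\]
This holds for $k=0$. It follows for larger $k$ by induction, since the
probability in question is at most $p_{k-1}\nu(Z+b_k-u)/\tau_k$ and
\eqref{eq:spread} applies. The conditional probability of failure at step $k$
is therefore at most $p_{k-1}\card{\{x\in Z:f(x+b_k)<\tau_k\}}$. As $b_k$ has
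law $\nu$, the unconditional probability is at most
\[
 p_{k-1}\sum_{c\in T:\,f(c)<\tau_k}f(c)
 \le p_{k-1}\tau_kKn
 =\frac{h!\,\varepsilon^2n}{\card Z}\le2h!\,\varepsilon.
\]
So the process fails with probability $O(\varepsilon)$.

Now condition on $x_0$ and $(b_1,\dots,b_h)$, and put $y=x_0+s$. A successful
run is determined by the elements $t_k=x_{k-1}+b_k-x_k$ of $B$. It has
probability at most $\nu(t_1)\cdots\nu(t_h)/\theta$, and it satisfies
$y-t_1-\dots-t_h=x_h\in Z$. The conditional probability of success is thus at
most $(\one_Z*\nu^{*h})(y)/\theta$, which is less than $1/2$ if
$y\notin\Omega$. It follows that $x_0+s\in\Omega$ with probability
$1-O(\varepsilon)$. But $x_0+s$ takes each value with probability at most
$1/\card S$.
\end{proof}

\subsection{The entropy estimate}

Define a probability measure on $X\times B^h$ by
\[
 Q(x,t_1,\dots,t_h)=\frac{w(x)\nu(t_1)\cdots\nu(t_h)}{\sum_{x'}w(x')},
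\]
and write $y_0=x$ and $y_k=x+t_1+\dots+t_k$. Since $\one_Z\le w\le1$, we have
$Q(y_h=y)\ge\theta/(2n)$ for $y\in\Omega$. Let $P$ be the law obtained by
choosing $y$ uniformly from $\Omega$ and then sampling from $Q$ conditioned on
$y_h=y$. Pointwise,
\begin{equation}\label{eq:domination}
 P\le MQ,\qquad\text{where }
 M=\frac{2n}{\theta\card\Omega}=O\bigl(\varepsilon^{2-2^{h+1}}\bigr)
 =O(\varepsilon^2K),
\end{equation}
by Lemma~\ref{lem:popular} and \eqref{eq:S-large}. Since $P$ is $Q$ multiplied
by a function of $y_h$, it has the following properties.
\begin{enumerate}
\item[(a)] It is symmetric in $t_1,\dots,t_h$.
\item[(b)] Given $x+t_i=c$ and all $t_j$ with $j\ne i$, the law of $x$ is
$\pi(\cdot\mid c)$.
\item[(c)] Given $y_{k-1}$, the variables $x$ and $t_k$ are independent.
\end{enumerate}
Below, $\Ent$ denotes Shannon entropy under $P$.

\begin{lemma}\label{lem:entropy}
For $2\le k\le h$,
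\[
 \Ent(y_k)-\Ent(y_{k-1})\le\log\frac{(1+\varepsilon)K}k+O(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
The pairs $(y_k,t_k)$ and $(y_{k-1},t_k)$ determine each other, so
\begin{equation}\label{eq:increment}
 \Ent(y_k)-\Ent(y_{k-1})=\Ent(t_k\mid y_{k-1})-\Ent(t_k\mid y_k).
\end{equation}
This identity also holds for $k=1$. By (c) and (a),
\begin{equation}\label{eq:forward}
 \Ent(t_k\mid y_{k-1})=\Ent(t_k\mid y_{k-1},x)\le\Ent(t_1\mid x).
\end{equation}

To bound the other term, put $\xi=(x,t_1,\dots,t_h)$ and choose $I$ uniformly
from $\{1,\dots,k\}$, independently of $\xi$. Given $\xi$ and $I$, draw $x'$
from $\pi(\cdot\mid x+t_I)$ and put $t=x+t_I-x'$. By (b), replacing $(x,t_I)$
by $(x',t)$ preserves the law of $\xi$ for each value of $I$. It also leaves
$y_k$ unchanged. By (a), the pair $(y_k,t)$ therefore has the same law as
$(y_k,t_k)$. Moreover,
$\Ent(t\mid\xi,I)=\Ent(x\mid y_1)=\Ent(t_1\mid y_1)$. Hence
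\begin{align*}
 \Ent(t_k\mid y_k)\ge\Ent(t\mid\xi)
 &=\Ent(I\mid\xi)+\Ent(t\mid\xi,I)-\Ent(I\mid\xi,t)\\
 &=\log k+\Ent(t_1\mid y_1)-\Ent(I\mid\xi,t).
\end{align*}
The index $I$ belongs to the set $J=\{j\le k:x+t_j-t\in X\}$, which is
determined by $(\xi,t)$. Thus
\[
 \Ent(I\mid\xi,t)\le\E\log\card J\le\E(\card J-1).
\]
Suppose for a moment that $\xi$ has law $Q$, with $I$ and $t$ drawn by the same
rule. Given $I,x,t_I,t$, each $t_j$ with $j\ne I$ then has law $\nu$, so
$j\in J$ with probability $\nu(X+t-x)\le\eta$. Returning to $P$ by
\eqref{eq:domination}, we get $\E(\card J-1)\le Mh\eta=O(\varepsilon^2)$.
Therefore
\begin{equation}\label{eq:backward}
 \Ent(t_k\mid y_k)\ge\Ent(t_1\mid y_1)+\log k-O(\varepsilon^2).
\end{equation}

Combining \eqref{eq:increment}--\eqref{eq:backward} gives
\[
 \Ent(y_k)-\Ent(y_{k-1})\le\Ent(y_1)-\Ent(x)-\log k+O(\varepsilon^2).
\]
Finally, let $P_0$ and $P_1$ be the laws of $x$ and $y_1$. By Jensen's
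inequality, (b) and Lemma~\ref{lem:weights},
\[
 \Ent(y_1)-\Ent(x)=\E\log\frac{P_0(x)}{P_1(y_1)}
 \le\log\sum_{u\in X}\sum_{c\in T}\pi(u\mid c)P_0(u)
 \le\log\bigl((1+\varepsilon)K\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:higher}]
We have $\Ent(y_h)=\log\card\Omega$ and $\Ent(y_1)\le\log(Kn)$. Summing
Lemma~\ref{lem:entropy} over $k$ gives
$\card\Omega\le(1+O(\varepsilon))K^hn/h!$. By Lemma~\ref{lem:popular}, the same
bound holds for $\card S$.
\end{proof}

\subsection{A construction in cyclic groups}

We use the digit set $W=\{0,1,2,4,5,9\}$ of Lin and Li~\cite{LinLi}. Modulo
$12$, the set $W+W$ contains every residue, and $W-W$ misses $6$. For $r\ge1$,
put
\[
 \Gamma=\Z/12^{2r}\Z,\qquad
 Y=\Bigl\{\sum_{i<2r}w_i12^i:w_i\in W\Bigr\}\subset\Gamma,\qquad
 \beta=\Bigl(\frac{143}{144}\Bigr)^r.
\]
The following lemma is a weak form of \cite[Lemmas~2.1 and~2.2]{LinLi}, for
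which we give a short proof. Sets of the same kind were also constructed by
Kravitz~\cite[Proposition~2.1]{Kravitz}, by the method of Haight and
Ruzsa~\cite{Ruzsa}.

\begin{lemma}\label{lem:gadget}
We have $Y+Y=\Gamma$ and $\card Y\le\card{Y-Y}\le\beta\card\Gamma$.
\end{lemma}

\begin{proof}
For the sumset, match the digits of a given residue one at a time, starting
with the lowest. Now let $z\in Y-Y$ have ordinary base-$12$ digits
$e_0,\dots,e_{2r-1}$, and write $z\equiv\sum_id_i12^i$ with $d_i\in W-W$.
Suppose that $e_{i-1}=0$, where $1\le i<2r$. The integers $\sum_{k<i}e_k12^k$
and $\sum_{k<i}d_k12^k$ are congruent modulo $12^i$, and they differ by less
than $(1/12+9/11)12^i<12^i$. They are therefore equal, so
$e_i\equiv d_i\not\equiv6\pmod{12}$. Thus none of the $r$ pairs
$(e_{2k},e_{2k+1})$ equals $(0,6)$.
\end{proof}

Fix $h\ge2$ and an odd integer $K=2m+1\ge3$, and let
\[
 D=\{0\}\cup\{\pm(2h+1)^i:0\le i<m\}.
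\]
Then $D=-D$ and $\card D=K$. By uniqueness of balanced expansions in base
$2h+1$, the number $N_h=\card{hD}$ counts the vectors in $\Z^m$ of
$\ell^1$-norm at most $h$. In particular,
\begin{equation}\label{eq:Nh}
 N_2=2m^2+2m+1=\frac{K^2+1}2,\qquad
 N_h\ge2^h\binom mh=\bigl(1-O(1/K)\bigr)\frac{K^h}{h!}.
\end{equation}
Let $p$ be the least prime exceeding $2h\max D$, and put $q=p\card\Gamma$. The
set $hD$ embeds in $\Z/p\Z$. In $\Z/q\Z\cong\Z/p\Z\times\Gamma$, define
\[
 R_0=\{0\}\times\Gamma,\qquad R_1=D\times Y,\qquad R=R_0\cup R_1.
\]

\begin{lemma}\label{lem:cyclic}
As $r\to\infty$, we have $\delta(R)\to K$ and $\card{hR}/\card R\to N_h$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gadget} gives
$\card\Gamma\le\card R\le(1+K\beta)\card\Gamma$ and
\begin{equation}\label{eq:counts}
\begin{gathered}
 hR=hR_1=hD\times\Gamma,\qquad R_0-R_0=R_0,\\
 \pm(R_0-R_1)=D\times\Gamma,\qquad\card{R_1-R_1}\le K^2\beta\card\Gamma.
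\end{gathered}
\end{equation}
Both limits follow, since $\beta\to0$.
\end{proof}

\subsection{Passing to the integers}

Identify $R_0$ and $R_1$ with their representatives in $\{0,\dots,q-1\}$, and
put
\[
 A=\bigl(R_0+q\{-(h-1)r,\dots,(h-1)r\}\bigr)\cup\bigl(R_1+q\{-r,\dots,r\}\bigr)
 \subset\Z.
\]

\begin{lemma}\label{lem:lift}
As $r\to\infty$,
\[
 \delta(A)\le2+\frac h{h-1}(K-1)+o(1),\qquad
 \frac{\card{hA}}{\card A}\ge\frac h{h-1}N_h-o(1).
\]
\end{lemma}

\begin{proof}
Since $\card{R_1}\le K\beta\card\Gamma$, we have
$\card A=(2(h-1)+o(1))r\card\Gamma$. By \eqref{eq:counts}, the set $hA$ contains
at least $2hr$ integers in each of $N_h\card\Gamma$ classes modulo $q$. This
gives the second estimate.

Every element of $A-A$ is of one of three types. It lies in a class of $R_0$
and has absolute value less than $(2(h-1)r+1)q$; or it lies in a class of
$D\times\Gamma$ and has absolute value less than $(hr+1)q$; or it lies in a
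class of $R_1-R_1$ and has absolute value less than $(2r+1)q$. Since
$h\le2(h-1)$, elements of the second type in the classes of $R_0$ are also of
the first type. Hence
\[
 \card{A-A}\le\bigl(4(h-1)r+2+(K-1)(2hr+2)+K^2\beta(4r+2)\bigr)\card\Gamma,
\]
which gives the first estimate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:higher}]
Theorem~\ref{thm:two} with $B=-A$ gives \eqref{eq:main}. The examples in
Theorem~\ref{thm:main} are supplied by Lemmas~\ref{lem:cyclic}
and~\ref{lem:lift}, with $h=2$ and $r$ large, together with \eqref{eq:Nh}.

For general $h$, the bound \eqref{eq:higher} with $B=-A$ shows that the upper
limit in Theorem~\ref{thm:higher} is at most $1/h!$. For the lower bounds, let
first $r$ and then $K$ tend to infinity. The difference constants of $R$ and
$A$ tend to infinity by \eqref{eq:plunnecke}. By \eqref{eq:Nh},
Lemma~\ref{lem:cyclic} gives the constant $1/h!$, and Lemma~\ref{lem:lift} gives
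$(h/(h-1))^{1-h}/h!$. The case $h=2$ yields $\kappa=1/2$ and
$\kappa_\Z\ge1/4$.
\end{proof}

\begin{remark}
For $h\ge3$, the constant in \eqref{eq:higher} is also optimal when $B=A$. Take
$A=(\{0\}\times\Gamma)\cup(D\times Y)$, where now $\Gamma=(\Z/r\Z)^3$, the set
$Y$ is the union of the three coordinate axes, and
$D=\{0\}\cup\{(h+1)^i:0\le i\le K-2\}\subset\Z$. Then $\card{2Y}\le3r^2$ and
$hY=\Gamma$. As $r\to\infty$, it follows that $\sigma(A)\to K$ and
$\card{hA}/\card A\to\binom{K+h-1}h$.
\end{remark}

\begin{remark}
No such saving is possible in the companion inequality
$\delta(A)\le\sigma(A)^2$. In the preceding remark, use instead
$\Gamma=(\Z/7\Z)^r$, $Y=\{0,1,3\}^r$ and $D=\{0\}\cup\{3^i:0\le i\le K-2\}$.
Then $Y-Y=\Gamma$ and $\card{2Y}=6^r$, so $\sigma(A)\to K$ and
$\delta(A)\to K^2-K+1$.
\end{remark}

\section{Use of AI Tools}\label{sec:ai-tools}

The proofs and the text of this paper were produced by an AI language model. No
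step relies on a machine computation. Unlike the theorem of Lin and Li, the
results have not been checked in a proof assistant.

\section{Conclusion}\label{sec:conclusion}

Over all abelian groups, Theorem~\ref{thm:main} gives
\[
 \sup\{\sigma(A):\delta(A)\le K\}=\frac{K^2}2+O(K),
\]
and Theorem~\ref{thm:higher} shows that $K^h/h!$ is the correct leading term in
Pl\"unnecke's inequality. We also obtain the order of the rate at which the
ratio $C(A)=\log\sigma(A)/\log\delta(A)$ of Lin and Li can approach $2$. As
$\delta(A)\to\infty$, the difference $2-C(A)$ is always at least
$(\log2-o(1))/\log\delta(A)$, and for our sets of integers it is at most
$(\log4+o(1))/\log\delta(A)$.

We have not determined the constant for sets of integers. Our examples for
$1/2$ use a large finite subgroup, and lifting them to $\Z$ costs a factor of
two. We expect that this loss is unavoidable, so that $\kappa_\Z=1/4$, but we
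prove only that $1/4\le\kappa_\Z\le1/2$.

\end{document}
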